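\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Density Criteria for System Identification\\ without Separation, in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vla\v ci\'c, Aubel, and B\"olcskei proved that a gaussian identifies every class of delay-Doppler systems on $\R$ whose supports are uniformly separated and have Beurling class density below $1/2$. We remove the separation hypothesis and treat every dimension. On $\R$ the threshold remains $1/2$. On $\R^d$, a generic Schwartz signal identifies all classes of density below $c^d$, where $c>0$ is absolute, however large and tight the clusters in the supports may be. Its stability is optimal, in that its response controls the response to every other Schwartz signal. The gaussian lacks this property even on $\R$. Conversely, we construct separated classes of density $(\sqrt2+o(1))d^{-3/2}$ that no signal in the Feichtinger algebra identifies. The critical density is thus of smaller order than the $1/d$ suggested by counting parameters.
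\end{abstract}

\section{Introduction}

The question of when a linear time-varying system can be determined from its response to one probing signal goes back to Kailath and Bello. For spreading functions supported on a region, the answer depends on the area of that region \cite{KP,HB}. We consider systems with a discrete spreading function,
\[
\cH_\mu x=\sum_{\lambda\in\Lambda}\alpha_\lambda\rho(\lambda)x,
\qquad \mu=\sum_{\lambda\in\Lambda}\alpha_\lambda\delta_\lambda ,
\]
where $\rho(\lambda)$ is the time-frequency shift by $\lambda\in\R^{2d}$. Both the weights and the support are unknown, and the support is not confined to a grid.

For $d=1$, Vla\v ci\'c, Aubel, and B\"olcskei \cite{VAB} showed that a gaussian identifies every uniformly separated class of density below $1/2$. They also showed that $1/2$ is optimal. Their proof uses interpolation by entire functions of one variable \cite{SW}. This tool is special to the gaussian on the line; see \cite{BM} for a rigidity theorem in the related setting of frames. For $d\ge2$ the gaussian fails on classes of density zero. For general Schwartz signals, even finitely many shifts can be linearly dependent; see \cite{GOk} and the references there.

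\subsection{Identifiability without separation}

A density bound permits clusters of arbitrarily many, arbitrarily close points, provided that the clusters are rare. This is the regime of super-resolution \cite{Don}. We show that in every dimension there is a positive threshold that does not depend on the size of the clusters. Below it, one signal serves all classes, with the best stability available to any Schwartz signal.

Our signal is random, as in the finite-dimensional results of \cite{KMR}. The chance that a system nearly annihilates it is governed by the numerical rank of the system. We therefore bound the metric entropy of sparse systems in terms of their rank. The link between annihilation and low rank is familiar from locally linearly dependent operators \cite{BS}, and we use tangent spaces to low-rank matrices as in matrix recovery \cite{Gross}. To make the bound independent of the cluster size, we reweight the time-frequency plane. This step is related in spirit to operator scaling \cite{GGOW}.

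\subsection{Fundamental limits in higher dimensions}

De Dios Pont, Liehr, and Taylor \cite{DLT} found lattices of density $d$ that carry no Gabor frame with a window in the Feichtinger algebra; see also \cite{CP}. By Ron--Shen duality, the adjoint lattices carry no such Riesz sequence. Splitting an adjoint lattice into two cosets gives a non-identifiable class of density $1/(2d)$. We lower this to $O(d^{-3/2})$ by letting the lattice rotate. The obstruction is a Borsuk--Ulam theorem on the rotation group, proved by the index method of Fadell and Husseini \cite{FH}; compare \cite{BK}.

\textit{Notation.} Put $n=2d$, $\Omega=[-\frac12,\frac12]^n$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. For $z=(\tau,\omega)$, let $\rho(z)x(t)=e^{2\pi i\omega\cdot(t-\tau/2)}x(t-\tau)$. This differs from the convention of \cite{VAB} by a unimodular factor, which can be absorbed in the weights. Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, $\varphi_z=\rho(z)\varphi$, and $\|f\|_{M^p}=\|\langle f,\varphi_z\rangle\|_{L^p(dz)}$; see \cite{Gro}. The Feichtinger algebra is $M^1$. We write $\mathscr M^p$ for the discrete measures with $\ell^p$ weights and boundedly many atoms per unit cube. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $P^\perp=1-P$. The constant in $e^{O(d)}$ is always absolute.

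\section{Contributions}

\subsection{Operators and identifiability}

Call a set \emph{$(\theta,R)$-sparse} if each closed axis-parallel cube of side $R$ contains at most $\theta R^n$ of its points. As in \cite{VAB}, the density of a class $\mathscr H\subset\mathscr M^p$ is
\[
\mathcal D^+(\mathscr H)=\limsup_{R\to\infty}\ \sup_{\mu\in\mathscr H,\ z\in\R^n}
\frac{\#(\supp\mu\cap(z+[0,R]^n))}{R^n}.
\]
For $\lambda\in\supp\nu$, put
\[
\Delta_\lambda=\prod_{\lambda'\in\supp\nu\setminus\{\lambda\}}\min(1,|\lambda-\lambda'|).
\]

\begin{definition}
A signal $x\in M^1$ \emph{identifies} $\mathscr H\subset\mathscr M^p$ if there are $C_1,C_2>0$ such that every difference $\nu=\sum\alpha_\lambda\delta_\lambda$ of two members of $\mathscr H$ satisfies
\begin{equation}\label{ident}
C_1\|(\Delta_\lambda\alpha_\lambda)_\lambda\|_{\ell^p}\le\|\cH_\nu x\|_{M^p}\le C_2\|\alpha\|_{\ell^p}.
\end{equation}
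\end{definition}

The upper bound holds whenever $\mathcal D^+(\mathscr H)<\infty$ \cite[\S2.5]{GOR}. Suppose that the two supports are $s$-separated, and let $\mathrm{ms}$ be the infimum of the nonzero distances between them. Each point then has at most one neighbor closer than $s/2$, so $\Delta_\lambda\ge c_{s,d}\min(1,\mathrm{ms})$. Hence \eqref{ident} implies identifiability in the sense of \cite{VAB}. It remains informative when $\mathrm{ms}=0$.

\subsection{Sufficient and necessary conditions for identifiability}

\begin{thm}[Optimal identification in every dimension]\label{T1}
There are an absolute constant $c>0$ and, for each $d\ge1$, a dense $G_\delta$ set $\mathcal X_d\subset\cS(\R^d)$ with the following property. Let $x\in\mathcal X_d$, $p\in[1,\infty]$, and $\mathscr H\subset\mathscr M^p$ with $\mathcal D^+(\mathscr H)<c^d$. Then $x$ identifies $\mathscr H$. Moreover, for every $x'\in\cS(\R^d)$ there is a $C$ such that
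\begin{equation}\label{optimal}
\|\cH_{\mu_1}x'-\cH_{\mu_2}x'\|_{M^p}\le C\|\cH_{\mu_1}x-\cH_{\mu_2}x\|_{M^p},
\qquad\mu_1,\mu_2\in\mathscr H .
\end{equation}
\end{thm}

On the line, identifiability holds up to the sharp threshold.

\begin{thm}[The gaussian without separation]\label{T2}
Let $d=1$ and $p\in[1,\infty]$. Then $\varphi$ identifies every $\mathscr H\subset\mathscr M^p$ with $\mathcal D^+(\mathscr H)<1/2$.
\end{thm}

This contains \cite[Thm.~1]{VAB}, which assumes separation and $1<p<\infty$. Its proof is a short variant of the argument there. Related interpolation theorems for multiple or non-separated nodes appear in \cite{BrS,Ost}.

\begin{thm}[A necessary condition]\label{T3}
Let $b$ be an odd prime, $d\ge2b(b-1)+1$, and $p\in[1,\infty]$. There is a class $\mathscr H\subset\mathscr M^p$ with uniformly separated supports and
\[
\mathcal D^+(\mathscr H)=\frac1{2b^2(b-1)}
\]
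that no $x\in M^1(\R^d)$ identifies, even in the sense of \cite{VAB}.
\end{thm}

Let $\theta_d$ be the supremum of those $\theta$ for which every class in $\mathscr M^2$ of density below $\theta$ is identified by some signal. Theorem~\ref{T2} and \cite[Thm.~2]{VAB} give $\theta_1=1/2$. Theorems \ref{T1} and \ref{T3}, with the prime number theorem, give
\[
c^d\le\theta_d\le(\sqrt2+o(1))\,d^{-3/2}.
\]
An atom carries $d+1$ complex parameters and two supports must be compared, so one might expect $\theta_d\ge1/(2d+2)$. This is false: already $\theta_{13}\le1/36$. We do not determine the order of $\theta_d$, and we leave open whether it has a polynomial lower bound.

\subsection{Examples}

For $d\ge2$, the measures supported on $\frac12\Z^2$ in the $(\tau_1,\omega_1)$-plane form a class of density zero. Every $x\in\mathcal X_d$ identifies it. The gaussian does not, by the density theorem for Riesz sequences on $\R$.

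For $d=1$, consider measures on the grid $h\{0,\dots,k-1\}^2$, with $k$ fixed and $h\to0$. Every $x\in\mathcal X_1$ satisfies $\|\cH_\nu x\|_{M^p}\gtrsim h^{2k-2}\|\alpha\|_{\ell^p}$. This follows from \eqref{local} below by testing against tensor products of Lagrange polynomials. For $\varphi$ the best constant is $O(h^{k^2-1})$, as one sees from the divided difference of the entire function $e^{\pi|z|^2/2}\varphi_z$ over the grid. Thus $\varphi$ does not satisfy \eqref{optimal}.

\section{Jets, weights, and Weyl symbols}

The three lemmas of this section are proved in the appendix. For a finite set $Z\subset\R^n$, let $\cJ(Z)$ be the span of $\delta_z$ and $\partial_i\delta_z$, where $z\in Z$ and $1\le i\le n$. If $\#Z\le K$, we call its elements \emph{$K$-jets}. We measure them by the translation-invariant norm $|u|=\|\hat u\|_{L^2(\Omega)}$.

\begin{lem}\label{L1}
There are $C$ and $k$, depending only on $d$ and $K$, such that every $K$-jet $u$ satisfies
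\begin{itemize}
\item[(i)] $|\hat u(\xi)|^2\le C\langle\xi\rangle^k\int_E|\hat u|^2$ for all $\xi$ and all $E\subset\Omega$ of measure at least $1/2$;
\item[(ii)] $|u(f)|\le C|u|\,\|f\|_{C^k(N_u)}$, where $N_u$ is the $1$-neighborhood of $\supp u$.
\end{itemize}
For $K$-jets in a fixed cube, $|u|$ is also comparable to the Euclidean norm of a fixed finite vector $\mathfrak m(u)$ of moments $u(z^\alpha)$.
\end{lem}

By (ii), multiplication by a smooth function with bounded derivatives is bounded for $|\cdot|$ on $K$-jets. The next lemma linearizes differences of clusters at all scales.

\begin{lem}\label{L2}
Let $\eta>0$. The measures with at most $K$ atoms in $[-R,R]^n$ can be divided into finitely many \emph{types} with the following property. Each type has a set $Z\subset[-R,R]^n$, $\#Z\le K$, such that any difference $u$ of two measures of that type lies within $\eta|u|$ of $\cJ(Z)$.
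\end{lem}

We turn to the reweighting. Put $g(\xi)=e^{-\pi|\xi|^2}$ on $\R^n$. Consider finitely many spaces $F_j=\{g\hat u:u\in\cJ(Z_j)\}$ with $\#Z_j\le K$, of dimensions $k_j$, and points $y_j\in\R^n$. Suppose that $\varepsilon,\vartheta>0$ satisfy
\begin{equation}\label{mass}
\varepsilon\sum_{j:\,y_j\in y+\Omega}k_j\le\vartheta\qquad\text{for all }y .
\end{equation}
Given bounded functions $\psi_\pm\ge0$, define
\[
\Psi_j(\xi)=\psi_+(\xi+y_j)+\psi_-(\xi-y_j),\qquad
\cK_j=e^{-\Psi_j}\sum_f|f|^2,\qquad
s_\pm(y)=\varepsilon\sum_j\cK_j(y\mp y_j).
\]
Here $f$ runs through an orthonormal basis of $F_j$ in $L^2(e^{-\Psi_j}d\xi)$.

\begin{lem}\label{L3}
There are $\kappa=e^{O(d)}\vartheta$, $H=H(d,K)$, and smooth functions $0=\psi^0_\pm\le\psi^1_\pm\le\dots\le H$ whose associated functions $s_\pm^t$ satisfy
\[
s^t_\pm\le\kappa\big(2+H(\psi^{t+1}_\pm-\psi^t_\pm)\big).
\]
Each derivative of $\psi^t_\pm$ and of $s^t_\pm/\kappa$ is bounded in terms of its order, $d$, $K$, and $t$ only.
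\end{lem}

What matters is that $\kappa$ does not depend on $K$.

Finally, let $\mathcal N$ be the Hermite number operator. For $0<q<1$, put
\[
G=q^{\mathcal N},\qquad L^2=\frac{1+q^2}{2(1-q^2)},\qquad a=\frac{2q}{1+q^2}.
\]
Then $L\to\infty$ and $a\to1$ as $q\to1$. Let $\Op(f)$ be the operator with Weyl symbol $f(\cdot/L)$, so that $\|\Op(f)\|=L^d\|f\|_2$. Write the Weyl symbol of $\rho(z)$ as $e^{2\pi i[z,\cdot]}$, with $[\cdot,\cdot]$ the symplectic form. Define
\[
B_z=L^{-d}\Op(e^{2\pi iaL[z,\cdot]}g)=\rho(az/2)B_0\rho(az/2),
\]
and let $B_u$ be the result of applying the distribution $u$ to $z\mapsto B_z$. By Mehler's formula, $B_0$ is a multiple of $G^2$. Moreover,
\begin{equation}\label{mehler}
G\rho(z)G=c_q\,e^{-\pi|z|^2/(4L^2)}B_z,\qquad c_q>0 .
\end{equation}
To check this, apply both sides to $\varphi_v$ and use $G\varphi_v=e^{-\pi(1-q^2)|v|^2/2}\varphi_{qv}$.

We use the following semiclassical facts \cite[Ch.~4]{Zw}, which hold uniformly for symbols in bounded subsets of $C_b^\infty$. The norms $\|\Op(f)\|_\op$ are bounded. If $f\ge0$, then $\Op(f)\ge-O(L^{-2})$. The product $\Op(f)\Op(f')$ equals $\Op(ff'+O(L^{-2}))$, with remainder estimated in $C_b^\infty$, and in $\cS$ if one factor is bounded in $\cS$.

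\section{Proof of Theorem \ref{T1}}

We first bound the number of sparse directions tangent to the operators of rank $r$.

\begin{prop}\label{P1}
Let $\theta>0$ and $R\ge1$. For every sufficiently large $L$ there is a $C$ with the following property. Let $Z$ be a finite $(\theta,R)$-sparse set, and let $P,Q$ be orthogonal projections of rank $r$. Then there is a space $\cE$ of Hilbert--Schmidt operators such that
\[
\dim\cE\le e^{O(d)}\theta r,\qquad
\dist(B_u,\cE)\le C\|P^\perp B_uQ^\perp\|\quad\text{for all }u\in\cJ(Z).
\]
\end{prop}

\begin{proof}
Put $K=\lceil\theta R^n\rceil$, take $H$ from Lemma \ref{L3}, and fix an integer $t_0\ge4H^2e^H$. We will choose $D$ large, and then $L$ large. All terms $o(1)$ refer to $L\to\infty$ and are uniform in $Z,P,Q$.

Join points of $Z$ at distance less than $D/L$. If $L\ge2KD$, each component $Z_j$ has at most $K$ points, since $K+1$ connected points would fit in a cube of side $R$. Pick $z_j\in Z_j$ and set $y_j=az_j/(2L)$. For $u\in\cJ(Z_j)$ we have
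\[
B_u=L^{-d}\rho(Ly_j)\Op(f)\rho(Ly_j),
\]
where $f$ ranges over the space $F_j$ belonging to a rotated copy of $aL(Z_j-z_j)$. By Lemma \ref{L1}(ii), the unit vectors of $F_j$ lie in a bounded subset of $\cS$ that depends only on $d,K,D$. For large $L$, condition \eqref{mass} holds with $\varepsilon=L^{-n}$ and $\vartheta=(n+1)3^n\theta$. We apply Lemma \ref{L3}.

For $0\le t<t_0$, put $M_\pm=\Op(e^{-\psi^t_\pm/2})$ and $\mathcal M_tX=M_+XM_-$. For large $L$, the operators $M_\pm$ are positive, $\|M_\pm\|_\op\le2$, and $\|M_\pm^{-1}\|_\op^2\le2e^H$. The product formula gives
\begin{equation}\label{weighted}
\mathcal M_tB_u=L^{-d}\rho(Ly_j)\Op\big(e^{-\Psi^t_j/2}f+O_{\cS}(L^{-2})\|f\|_2\big)\rho(Ly_j).
\end{equation}
Let $X_i$ be the operators \eqref{weighted} obtained from the weighted orthonormal bases of all the $F_j$. They span $V_t=\{\mathcal M_tB_u:u\in\cJ(Z)\}$.

We claim that their Gram matrix is at least $1/2$. Its diagonal blocks are $1+o(1)$ by \eqref{weighted}. For the other blocks, write $\mathcal M_tB_z=L^{-d}\Op(e^{2\pi iaL[z,\cdot]}f_z)$. The functions $f_z$ and their $z$-derivatives are bounded in $\cS$ independently of $D$ and $L$. Hence $\langle\mathcal M_tB_z,\mathcal M_tB_{z'}\rangle$ and its derivatives in the variables $aLz,aLz'$ decay rapidly in $L|z-z'|$. Applying Lemma \ref{L1}(ii) in each of these variables bounds the $(j,j')$ block by $C(L\dist(Z_j,Z_{j'}))^{-n-1}$, with $C$ independent of $D$. The sum over $j'\ne j$ is $O(D^{-n-1})$. The claim follows by taking $D$ large.

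Let $P_t$ and $Q_t$ project orthogonally onto $M_+\ran P$ and $M_-\ran Q$. Then $\Pi_tX=X-P_t^\perp XQ_t^\perp$ is an orthogonal projection on the Hilbert--Schmidt operators. By the claim, the trace $\tau_t$ of its compression to $V_t$ satisfies
\[
\tau_t\le2\sum_i\big(\|P_tX_i\|^2+\|X_iQ_t\|^2\big).
\]
By \eqref{weighted} and \eqref{mass}, we have $\sum X_iX_i^*=\Op(s^t_+)+o(1)$ and $\sum X_i^*X_i=\Op(s^t_-)+o(1)$ in operator norm. Also
\[
P_t=M_+P(PM_+^2P)^{-1}PM_+\le2e^HM_+PM_+ ,
\]
the inverse being taken on $\ran P$. For $\beta_t=\psi_+^{t+1}-\psi_+^t\ge0$, we have $\Op(\beta_t)\ge-o(1)$ and $M_+\Op(\beta_t)M_+\le\Op(\beta_t)+o(1)$. Lemma \ref{L3} therefore yields
\[
\sum_i\|P_tX_i\|^2\le(2\kappa+o(1))r+2\kappa He^H\tr(P\Op(\beta_t)).
\]
Since $\sum_t\beta_t\le H$, the average of the right side over $t<t_0$ is at most $3\kappa r$ for large $L$. The same holds for $Q_t$. Thus $\tau_t\le12\kappa r$ for some $t$.

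For this $t$, let $\cE_t\subset V_t$ be spanned by the eigenvectors of the compression with eigenvalue above $1/2$. Then $\dim\cE_t\le24\kappa r$, and $\dist(X,\cE_t)\le\sqrt2\dist(X,\ran\Pi_t)$ on $V_t$. The map $\mathcal M_t$ carries $\{X:P^\perp XQ^\perp=0\}$ onto $\ran\Pi_t$. Hence $\cE=\mathcal M_t^{-1}\cE_t$ has the required properties.
\end{proof}

Now fix $\theta$ and $R\ge1$. Call a finitely supported measure \emph{admissible} if its support is $(\theta,R)$-sparse. Let $J=R\Z^n$, and take a smooth nonnegative partition of unity $\chi_j=\chi(\cdot-j)$, $j\in J$, with $\supp\chi\subset(-R,R)^n$. For admissible $\nu$, each $\chi_j\nu$ has at most $K=\lfloor2^n\theta R^n\rfloor$ atoms. Fix $L$ so that Proposition \ref{P1} applies to $(8^n\theta,R)$-sparse sets. From now on, constants $C$ may depend on all these choices.

Define $\nu^j$ by $\cH_{\nu^j}=\rho(-j)\cH_\nu$. It is a translate of $\nu$ multiplied by a character. Put $[\nu]_j=|\chi\nu^j|$. Since $\cH_\nu=\sum_j\rho(j)\cH_{\chi\nu^j}$, Lemma \ref{L1}(ii) gives a continuous seminorm $\|\cdot\|_*$ on $\cS$ such that
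\begin{equation}\label{upper}
|\langle\cH_\nu x,\varphi_z\rangle|\le\|x\|_*\sum_j[\nu]_j\langle z-j\rangle^{-n-1}.
\end{equation}

Let $S=(1+\mathcal N)^{-l}$, $U_j=\rho(aj/2)S$, and $W_j=S\rho(aj/2)$. The $M^1$ norms of the Hermite functions grow polynomially. For large $l$, the Bessel inequality for Gabor systems thus gives
\begin{equation}\label{bessel}
\sum_jU_jU_j^*\le C,\qquad\sum_jW_j^*W_j\le C .
\end{equation}

\begin{lem}\label{L4}
(i) For finitely many $3K$-jets $u_j$, supported in $j+[-R,R]^n$ respectively,
\[
\Big\|\sum_jB_{u_j}\Big\|^2\le C\sum_j|u_j|^2,\qquad\Big\|\sum_jB_{u_j}\Big\|_\op\le C\max_j|u_j| .
\]
(ii) If $u$ is a difference of two admissible measures, then $\sum_j|\chi_ju|^2\le C\|B_u\|^2$. Moreover, for every $\eta>0$ and $J'\subset J$,
\[
\sum_{j\in J'}|\chi_ju|^2\le C_\eta\sum_{j\in J'}\|U_j^*B_uW_j^*\|^2+\eta^2\|B_u\|^2 .
\]
\end{lem}

The proof is in the appendix. We can now construct the probing signals.

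\begin{prop}\label{P2}
There is an absolute $c_1>0$ such that, for $\theta\le c_1^d$ and every $R\ge1$, an open dense set of $x\in\cS$ satisfies
\begin{equation}\label{sup}
\sup_j[\nu]_j\le C_x\|\cH_\nu x\|_{M^\infty}\qquad\text{for all admissible }\nu .
\end{equation}
\end{prop}

\begin{proof}
Openness follows from \eqref{upper}. Let $w$ be the formal Hermite series with independent standard complex gaussian coefficients. The random function $x=Gw$ lies in $\cS$ almost surely, and its law has full support there. We show that it satisfies \eqref{sup} almost surely.

After translating and scaling, it suffices to consider the family $\cF$ of admissible $\nu$ with $\sup_j[\nu]_j=[\nu]_0=1$. Put $\tilde\nu=c_0e^{-\pi|z|^2/(4L^2)}\nu$ and $A_\nu=B_{\tilde\nu}$, with $c_0>0$ fixed below. By \eqref{mehler}, $A_\nu w$ is a constant multiple of $G\cH_\nu x$. Since $G:M^\infty\to L^2$ is bounded, our goal is
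\begin{equation}\label{goal}
\inf_{\nu\in\cF}\|A_\nu w\|_2>0\qquad\text{almost surely}.
\end{equation}

\emph{Step 1: truncation.} Let $T$ be a large integer and $m=\lceil T^{1/4}\rceil$. All constants are independent of $T$. Let $\cF_T$ consist of the measures $\sum_{|j|\le T}\chi_j\nu$ with $\nu\in\cF$. Their local sizes $[\cdot]_j$ are uniformly bounded. Because of the gaussian factor in $\tilde\nu$, truncation changes $A_\nu$ by at most $2^{-4T}$.

By \eqref{upper}, the Hermite matrix of $\cH_\nu$ grows at most polynomially, uniformly over $\cF\cup\cF_T$. Hence $\|A_\nu G^{-1/2}\|\le C$, and we can choose $c_0$ so that $\|A_\nu\|\le1/2$. Let $E_T$ project onto the Hermite functions of degree at most $CT$, with $C$ large. Its rank is $O(T^d)$, and $\|A_\nu E_T^\perp\|\le2^{-4T}$. With probability tending to one,
\begin{equation}\label{noise}
\|E_Tw\|_2\le2^{m/2},\qquad\|G^{1/2}E_T^\perp w\|_2\le2^{-4T}.
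\end{equation}

\emph{Step 2: labels.} For $\nu\in\cF_T$, let $r_k$ count the singular values of $A_\nu$ above $2^{-k}$. Thus $r_k=0$ for $k\le0$. Lemma \ref{L4}(ii) bounds $\|A_\nu\|$ from below, so $1\le r_k\le CT^d$ for $T/2\le k\le3T$. Consequently there is an integer $N\in[T,2T]$ with $r_{N+m}\le2r_{N-m^3}$. Otherwise $r_k$ would double at least a constant times $T^{1/4}$ times. Choose such an $N$ and write
\begin{equation}\label{Phi}
r=r_{N+m},\qquad\Phi=\sum_{k<N}r_k\ge m^3r/2 .
\end{equation}

Fix a small $\eta>0$ and then a small $\delta>0$, as required in Step 3. Let $P_*,Q_*$ be the left and right singular projections of $A_\nu$ for the singular values above $2^{-N}$. Put
\[
I=\{j\in J:|j|\le2T,\ \|P_*U_j\|_\op+\|W_jQ_*\|_\op>\delta\}.
\]
By \eqref{bessel}, $\#I\le Cr$. The \emph{label} of $\nu$ consists of $N$, the sequence $(r_k)_{k\le N+m}$, the set $I$, and the types in Lemma \ref{L2} of the measures $(\chi_j\tilde\nu)(\cdot+j)$ for $j\in I$. For given $N$ and $r$ there are at most $T^{Cr}$ labels. A label determines sets $Z_j$, $j\in I$, and $Z=\bigcup_{j\in I}(j+Z_j)$ is $(8^n\theta,R)$-sparse.

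\emph{Step 3: halving the diameter.} Let $0\le k<N$, $\epsilon=2^{-k}$, and $r'=r_{k+m}-r_{k-m}$. Consider a set of operators $A_\nu$ with a common label and diameter at most $\epsilon$. We claim that it splits into at most
\begin{equation}\label{split}
T^{Cr'}\exp\big(e^{O(d)}\theta r_k\big)
\end{equation}
sets of diameter at most $\epsilon/2$.

Fix a member $A_0$, and let $P,Q$ be its singular projections for the singular values above $2^m\epsilon$. They have rank $r_{k-m}$. For any member $A$, let $\bar A$ retain its singular values above $2^{-m}\epsilon$. Then $\bar A$ has rank $r_{k+m}$, and Step 1 gives $\|A-\bar A\|=o(\epsilon)$ uniformly as $T\to\infty$. In particular, $\|\bar A-A_0\|\le2\epsilon$.

The block $P\bar AQ$ is therefore invertible, with least singular value at least $(2^m-2)\epsilon$. The two off-diagonal blocks have norm at most $2\epsilon$. The Schur complement has rank $r'$ and differs from $P^\perp\bar AQ^\perp$ by at most $4\epsilon/(2^m-2)$. So, for any two members, $P^\perp(A-A')Q^\perp$ lies within $o(\epsilon)$ of an operator of rank at most $2r'$. This gives
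\begin{equation}\label{schur}
\|P^\perp(A-A')Q^\perp\|\le\sqrt{2r'}\,\|A-A'\|_\op+o(\epsilon).
\end{equation}

We first split the set so that the left side of \eqref{schur} is at most $\delta\epsilon$ within each part. If $r'=0$, no splitting is needed. Otherwise write $A-A_0=B_u$. The moment vectors $\mathfrak m((\chi_ju)(\cdot+j))$, $|j|\le2T$, have $O(T^n)$ real coordinates in all. By Lemma \ref{L4}(ii), the squares of these coordinates sum to at most $C\epsilon^2$. Round each coordinate towards zero to a multiple of $c'\epsilon/\sqrt{r'}$. The outcome is described by an integer vector of squared norm $O(r')$, so there are at most $T^{Cr'}$ outcomes. By Lemma \ref{L4}(i), equal outcomes imply $\|A-A'\|_\op\le Cc'\epsilon/\sqrt{r'}$. A small constant $c'$ gives the desired splitting.

Now let $A-A'=B_u$ be a difference within one part. Since $P\le P_*$ and $Q\le Q_*$ for the member $A_0$, we have $\|PU_j\|_\op,\|W_jQ\|_\op\le\delta$ whenever $j\notin I$ and $\chi_ju\ne0$. Decompose
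\[
B_u=PB_u+P^\perp B_uQ+P^\perp B_uQ^\perp .
\]
By \eqref{bessel}, the sum of $\|U_j^*B_uW_j^*\|^2$ over these $j$ is at most $C\delta^2\epsilon^2$. For $\delta$ small in terms of $\eta$, Lemma \ref{L4}(ii) gives $\sum_{j\notin I}|\chi_ju|^2\le2\eta^2\epsilon^2$. For $j\in I$, the measure $\chi_ju$ lies within $\eta|\chi_ju|$ of $\cJ(j+Z_j)$.

By Lemma \ref{L4}, it follows that $\|B_u-B_v\|\le C\eta\epsilon$ for some $v\in\cJ(Z)$. Take $\cE$ from Proposition~\ref{P1}. Then $\dist(B_u,\cE)\le C(\eta+\delta)\epsilon$, with $C$ independent of $\eta$ and $\delta$. We choose $\eta$ and $\delta$ to make this at most $\epsilon/8$. Fix $A'$ in the part and project the differences $A-A'$ onto $\cE$. The projections lie in a ball of radius $\epsilon$, which is covered by $17^{2\dim\cE}$ balls of radius $\epsilon/8$. This proves \eqref{split}.

\emph{Step 4: the union bound.} Apply Step 3 for $k=0,\dots,N-1$. The operators with a given label then have a $2^{-N}$-net, consisting of such operators, of cardinality at most
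\[
\exp\big(e^{O(d)}\theta\Phi+Cmr\log T\big).
\]
Choose $c_1$ so that the first term in the exponent is at most $\Phi/4$. For a net point $A$ with singular values $\sigma_i$,
\[
\mathbb P\{\|Aw\|_2\le2^{m-N}\}\le e\,\mathbb E\,e^{-4^{N-m}\|Aw\|_2^2}
=e\prod_i(1+4^{N-m}\sigma_i^2)^{-1}\le e\,4^{-\sum_{k<N-m}r_k}\le e\,4^{mr-\Phi}.
\]
By \eqref{Phi}, the sum over the net is at most $e^{-\Phi}\le e^{-m^3r/2}$ for large $T$. The sum over all labels is at most $(T+1)\sum_{r\ge1}T^{Cr}e^{-m^3r/2}$, which tends to zero. Outside these events, \eqref{noise} shows that each $\nu\in\cF$ satisfies
\[
\|A_\nu w\|_2\ge2^{m-N}-2^{m/2}(2^{-N}+2^{-4T})-C2^{-4T}\ge2^{-2T}.
\]
Letting $T\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\theta=c_1^d$ and $c=c_1/2$. Let $\mathcal X_d$ be the intersection of the sets in Proposition \ref{P2} over all integers $R\ge1$. It is a dense $G_\delta$ set by Baire's theorem. If $\mathcal D^+(\mathscr H)<c^d$, there is one such $R$ for which all differences $\nu=\mu_1-\mu_2$ have $(\theta,R)$-sparse support.

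We localize \eqref{sup} by Sj\"ostrand's commutator argument, as in \cite{GOR}. Suppose first that $\nu$ is finitely supported. Fix $j\in J$, and put $F(z)=\langle\cH_\nu x,\varphi_z\rangle$ and $v(z)=\langle\gamma(z-j)\rangle^{-n-1}$, where $0<\gamma<1$. Then
\[
\langle\cH_{v\nu}x,\varphi_z\rangle-v(z)F(z)
=\int\Big(1-\frac{v(z)}{v(\lambda)}\Big)\langle\rho(\lambda)x,\varphi_z\rangle\,d(v\nu)(\lambda).
\]
The factor in parentheses and its $\lambda$-derivatives are $O(\gamma\langle z-\lambda\rangle^{n+1})$. As in \eqref{upper}, the integral is therefore at most $C\gamma\sup_i[v\nu]_i$. Apply \eqref{sup} to $v\nu$, and fix $\gamma$ small enough to absorb this error. We get $[\nu]_j\le C[v\nu]_j\le C\sup v|F|$. The reproducing formula gives $|F|\le|F|*e^{-\pi|\cdot|^2/2}$, so
\begin{equation}\label{local}
[\nu]_j\le C\int\langle z-j\rangle^{-n-1}|\langle\cH_\nu x,\varphi_z\rangle|\,dz .
\end{equation}
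By dominated convergence, \eqref{upper} and \eqref{local} extend to infinite supports with bounded weights. Schur's test now gives
\[
\|\cH_\nu x'\|_{M^p}\le C\|x'\|_*\|([\nu]_j)_j\|_{\ell^p},\qquad
\|([\nu]_j)_j\|_{\ell^p}\le C\|\cH_\nu x\|_{M^p},
\]
which proves \eqref{optimal}.

Finally, given $\lambda\in\supp\nu$, choose $j$ with $\chi_j(\lambda)\ge2^{-n}$. Test $\chi\nu^j$ against the polynomial
\[
\prod_{\lambda'}\frac{(z+j-\lambda')\cdot(\lambda-\lambda')}{|\lambda-\lambda'|},
\]
where $\lambda'$ runs through the other atoms of $\chi_j\nu$. Lemma \ref{L1}(ii) gives $\Delta_\lambda|\alpha_\lambda|\le C[\nu]_j$. Each $j$ is used at most $K$ times, so \eqref{ident} follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Identify $\R^2$ with $\mathbb C$. Choose $R\ge1$ and an integer $K$ with $\theta=K/R^2<1$ such that every difference $\nu$ has $(\theta,R)$-sparse support. We estimate the weight at one atom, which a time-frequency shift moves to $0$.

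Tile the plane by half-open squares of side $R$ centered at $R\Z^2$. Let $Q_k$ be the central block of $(2k+1)^2$ tiles. Add points to $\supp\nu$ so that each tile outside $Q_1$ contains exactly $K$. With products taken over the enlarged set, define
\[
F(z)=\prod_{\lambda\in Q_1\setminus\{0\}}(z-\lambda)\ \lim_{k\to\infty}\prod_{\lambda\in Q_k\setminus Q_1}(1-z/\lambda)e^{z/\lambda}.
\]
The $w$-derivative of $e_z(w)=\log(1-z/w)+z/w$ is $z^2/(w^2(w-z))$. On each tile at distance at least $R$ from $z$, compare the sum of $\operatorname{Re}e_z$ over its points with $\theta$ times its integral. The errors sum to $O(\langle z\rangle\log(2+|z|))$. On the boundedly many other tiles, the sum exceeds $\theta$ times the integral by at most $O(\log(2+|z|))$. Jensen's formula and the fourfold symmetry of $Q_k$ give
\[
\lim_{k\to\infty}\int_{Q_k\setminus Q_1}\operatorname{Re}e_z(w)\,dw=\frac\pi2|z|^2+O(\log(2+|z|)).
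\]
The same comparison for $e_z$ itself on distant tiles shows that the product converges locally uniformly.

Thus $F$ is entire and vanishes at the other atoms of $\nu$, and $|F(0)|\ge\Delta_0$. Since $\theta<1$, we also have $|F(z)|e^{-\pi|z|^2/2}\le Ce^{-\gamma|z|^2}$, with $C,\gamma>0$ depending only on $K$ and $R$. The Bargmann transform \cite{Gro} provides $y\in M^1$ with $\langle\varphi_z,y\rangle=F(z)e^{-\pi|z|^2/2}$. Hence
\[
\alpha_0F(0)=\langle\cH_\nu\varphi,y\rangle=\int\langle\cH_\nu\varphi,\varphi_z\rangle\langle\varphi_z,y\rangle\,dz .
\]
Undoing the shift, we obtain
\[
\Delta_\lambda|\alpha_\lambda|\le C\int e^{-\gamma|z-\lambda|^2}|\langle\cH_\nu\varphi,\varphi_z\rangle|\,dz
\]
at every atom. Schur's test gives \eqref{ident} for all $p$. \qed

\section{Proof of Theorem \ref{T3}}

Put $N=b^2(b-1)$, $d_0=2b(b-1)+1$, and $\zeta=e^{2\pi i/b}$. Let $W=\{v\in\R^b:\sum v_j=0\}$. The group $\Sigma=(\Z/b)^{2b}$ acts on $\R^{d_0}=W^{2b}\oplus\R$ by cyclically permuting the coordinates in each copy of $W$. This embeds $\Sigma$ in $SO(d_0)$. Define the character $\chi(\sigma)=\zeta^{\sigma_1+\dots+\sigma_{b-1}}$.

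\begin{lem}\label{L5}
Every continuous $f:SO(d_0)\to\mathbb C^N$ with $f(O\sigma)=\chi(\sigma)f(O)$ for all $\sigma\in\Sigma$ has a zero.
\end{lem}

\begin{proof}
All cohomology has coefficients in $\mathbb F_b$. The ring $H^*(B\Sigma)$ is the tensor product of an exterior algebra and $\mathbb F_b[t_1,\dots,t_{2b}]$, where $t_i$ is the first Chern class of the $i$th coordinate character. The map $f$ is a section of a bundle over $SO(d_0)/\Sigma$. Up to sign, the Euler class of this bundle is the image of $(t_1+\dots+t_{b-1})^N$. It suffices to show that this image is nonzero.

Consider the spectral sequence of $SO(d_0)\to SO(d_0)/\Sigma\to B\Sigma$. Since $b$ and $d_0$ are odd, Borel's theorem \cite{Bor} says that $H^*(SO(d_0))$ is an exterior algebra on generators transgressing to the Pontryagin classes $p_1,\dots,p_{(d_0-1)/2}$. The complexification of our representation has total Chern class
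\[
\prod_{i=1}^{2b}\prod_{l=1}^{b-1}(1+lt_i)=\prod_{i=1}^{2b}(1-u_i),\qquad u_i=t_i^{b-1}.
\]
The nonzero transgressions are thus, up to sign, the elementary symmetric polynomials $e_1(u),\dots,e_{2b}(u)$. They form a regular sequence. So each nonzero differential removes one exterior generator and divides the bottom row by one $e_l(u)$. It follows that the kernel of $H^*(B\Sigma)\to H^*(SO(d_0)/\Sigma)$ is the ideal that they generate.

In the coinvariant algebra $\mathbb F_b[u]/(e_1,\dots,e_{2b})$ we have $u_i^{2b}=0$, and the monomials $\prod u_i^{a_i}$ with $0\le a_i\le2b-i$ form Artin's basis. Now $t_i^{b^2}=t_iu_i^{b+1}$, whose square therefore vanishes in the quotient. By the Frobenius identity,
\[
(t_1+\dots+t_{b-1})^N=\Big(\sum_{i<b}t_i^{b^2}\Big)^{b-1}
\equiv(b-1)!\;t_1\cdots t_{b-1}\,(u_1\cdots u_{b-1})^{b+1}.
\]
The monomial in $u$ belongs to Artin's basis. Also $\mathbb F_b[t]$ is free over $\mathbb F_b[u]$ on the monomials with exponents below $b-1$, and $t_1\cdots t_{b-1}$ is one of them. Hence the class is nonzero.
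\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Gamma=W\cap\Z^b$, with dual lattice $\Gamma^*\subset W$. Define
\[
\Theta=\sum_{v\in\Z^b,\ \sum v_j=1}\zeta^{\sum jv_j}\,\delta_{v-(1/b,\dots,1/b)} .
\]
This is a Dirac comb on a coset of $\Gamma$ in $W$, modulated by a character. The cyclic shift raises $\sum jv_j$ by $1$ modulo $b$, so its pushforward multiplies $\Theta$ by $\zeta^{-1}$. Writing $\delta_Y$ for the unit comb on a set $Y$, put
\[
\Theta_i=\Theta^{\otimes(b-1)}\otimes\delta_\Gamma^{\otimes(b+1)}\otimes\delta_{i+N\Z}\otimes\delta_{\Z^{d-d_0}},\qquad0\le i<N .
\]
Then $\sigma_*\Theta_i=\overline{\chi(\sigma)}\,\Theta_i$. The lattice
\[
\Xi=\big(\Gamma^{2b}\times N\Z\times\Z^{d-d_0}\big)\times\big((\Gamma^*)^{2b}\times\Z\times\Z^{d-d_0}\big)
\]
has covolume $N$. Poisson summation over the modulations, carried out in each factor, gives unimodular numbers $\epsilon_\xi$ and a constant $C>0$ with
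\begin{equation}\label{poisson}
\sum_{\xi\in\Xi}\epsilon_\xi\rho(\xi)x=C\sum_{i=0}^{N-1}\langle x,\Theta_i\rangle\Theta_i .
\end{equation}
This holds first for $x\in\cS$. It extends to $x\in M^1$ because both sides are bounded from $M^1$ to $M^\infty$.

Let $SO(d_0)$ act on the first $d_0$ coordinates of both time and frequency. Fix a sublattice $\Xi'\subset\Xi$ of index two. Let $\mathscr H$ consist of the measures in $\mathscr M^p$ supported in some set $O\Xi'+z$, with $O\in SO(d_0)$ and $z\in\R^n$. Its supports are uniformly separated, and its density is $1/(2N)$.

Given $x\in M^1$, apply Lemma \ref{L5} to $f(O)=(\langle x,O_*\Theta_i\rangle)_i$. This map is continuous, since $O\mapsto x\circ O$ is continuous in $M^1$. At a zero $O$, formula \eqref{poisson} applied to $x\circ O$ yields
\[
\sum_{\xi\in\Xi}\epsilon_\xi\rho(O\xi)x=0 .
\]
Every measure in $\mathscr M^p$ supported on $O\Xi$ is a difference of two members of $\mathscr H$, for which $\mathrm{ms}$ and all $\Delta_\lambda$ are bounded below. This settles the case $p=\infty$.

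For $p<\infty$, let $\nu_Q$ be the restriction of $\sum\epsilon_\xi\delta_{O\xi}$ to a large cube $Q$. We bound $\langle\cH_{\nu_Q}x,\varphi_z\rangle$ by the omitted terms when $z\in Q$, and by the retained terms otherwise. Dominated convergence gives
\[
\|\cH_{\nu_Q}x\|_{M^1}\le\int|\langle x,\varphi_v\rangle|\;\#\big(O\Xi\cap(Q\triangle(Q-v))\big)\,dv=o(|Q|).
\]
The $M^\infty$ norms stay bounded, so $\|\cH_{\nu_Q}x\|_{M^p}=o(|Q|^{1/p})$. The weights of $\nu_Q$ have $\ell^p$ norm comparable to $|Q|^{1/p}$. Hence $x$ does not identify $\mathscr H$.
\end{proof}

\section*{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{L1}]
We use Nazarov's inequality \cite{Naz}. If $f$ is a sum of $l$ exponentials with real frequencies and $E$ is a measurable subset of an interval $I$, then
\[
\sup_I|f|\le(C|I|/|E|)^{l-1}\sup_E|f| .
\]
A $K$-jet is a limit of measures with at most $(n+1)K$ atoms, so it suffices to prove (i) for such measures. On a subset $E'\subset E$ of measure at least $1/4$, we have $|\hat u|^2\le4\int_E|\hat u|^2$. In polar coordinates about $\xi$, some ray meets $E'$ in length at least $c\langle\xi\rangle^{1-n}$. This intersection lies within distance $C\langle\xi\rangle$ of $\xi$. Nazarov's inequality on that ray gives (i).

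For (ii), multiply $f$ by a cutoff that equals $1$ near $\supp u$, is supported in $N_u$, and has derivatives bounded in terms of $K$. The volume of $N_u$ is bounded. Parseval's formula and (i) then give (ii), after increasing $k$.

The moments are bounded by (ii). If no finite set of moments controlled $|u|$, there would be $K$-jets $u_l$ in the cube with $|u_l|=1$ and each moment tending to zero. By (ii) and polynomial approximation in $C^k$, $\hat u_l$ would tend to zero boundedly on $\Omega$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Take a moment map $\mathfrak m$ from Lemma \ref{L1} that is valid for $3K$-jets. It maps the measures in question injectively onto a semialgebraic set. By semialgebraic choice and cell decomposition, this set is a finite union of $C^1$ manifolds on each of which $K$ positions and $K$ weights, possibly zero, are $C^1$ functions of the moments. Differentiation shows that each tangent space lies in $\mathfrak m(\cJ(Z))$, where $Z$ is the set of positions at that point. Subdivide the manifolds into finitely many semialgebraic sets on which their tangent spaces vary by an angle of at most $\eta'$. For each set, take the $Z$ of one of its points.

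We now apply the quasi-convex decomposition theorem \cite{Kur}. It partitions any semialgebraic set into finitely many pieces, in each of which any two points $y,y'$ are joined by a piecewise smooth arc of length at most $M|y-y'|$. Here $M$ depends only on the ambient dimension. These pieces are the types. Integrating the velocity along such an arc shows that $\mathfrak m(u)$ lies within $M\eta'|\mathfrak m(u)|$ of $\mathfrak m(\cJ(Z))$. For $v\in\cJ(Z)$, the difference $u-v$ is a $3K$-jet. The lemma follows for small $\eta'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
By Lemma \ref{L1}(i) there is an $h_0=h_0(d,K)\ge1$ such that
\[
|f(\xi)|^2\le e^{h_0-\pi|\xi|^2}\int_E|f|^2
\]
for all $f\in F_j$ and all $E\subset\Omega$ of measure at least $1/2$. Given $\psi_\pm$, put $h_j=h_0+2\int_\Omega\Psi_j$ and take $E=\{\xi\in\Omega:\Psi_j(\xi)\le2\int_\Omega\Psi_j\}$. This gives
\begin{equation}\label{chr}
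\cK_j(\xi)\le k_je^{h_j-\Psi_j(\xi)-\pi|\xi|^2},\qquad\Gamma_j\ge e^{-h_j},
\end{equation}
where $\Gamma_j$ is the weighted Gram matrix of a fixed unweighted orthonormal basis of $F_j$. In particular, $\cK_j\le k_je^{-|\xi|^2}$ outside the set
\[
O_j=\{\xi:\Psi_j(\xi)+|\xi|^2\le h_j\}.
\]
Take $\kappa=C_0^d\vartheta$, with $C_0$ a large absolute constant. By \eqref{mass}, $\varepsilon\sum_jk_je^{-|y\mp y_j|^2}\le\kappa/2$ for all $y$.

Fix a smooth function $\beta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
\psi^0_\pm=0,\qquad\psi^{t+1}_\pm=\psi^t_\pm+\beta(s^t_\pm/\kappa).
\]
Wherever the increment is nonzero, we have
\begin{equation}\label{active}
\varepsilon\sum_j(\cK^t_j1_{O^t_j})(y\mp y_j)\ge\kappa/2 .
\end{equation}

\emph{Boundedness.} Fix a final time $t_1$. From here on, $h_j$ denotes its value at time $t_1$, which dominates the earlier values. Let $h=\max_jh_j$, attained at $j_*$. By \eqref{active}, $\psi_\pm^t$ increases only where it is at most $h$. Hence $\psi^{t_1}_\pm\le h+1$. We show that $h$ is bounded in terms of $d$ and $K$.

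Put $\zeta(y)=e^{-|y-y_{j_*}|/\sqrt h}$ and
\[
X_t=\sum_\pm\int\psi^t_\pm(y)^n\,\zeta(\pm y)\,dy .
\]
If $t<t_1$ and $y\mp y_j\in O^t_j$, then $\zeta(\pm y)\le e\zeta(y_j)$ and $\psi^{t+1}_\pm(y)\le2h_j$. So \eqref{active} implies
\[
X_{t+1}-X_t\le\frac{2en}\kappa\,\varepsilon\sum_j(2h_j)^{n-1}\zeta(y_j)\int\cK^t_j\,(\Psi^{t+1}_j-\Psi^t_j).
\]
The increment of $\Psi_j$ lies in $[0,2]$. Since $-\log\det Y\ge\tr(1-Y)$ for positive definite $Y$,
\[
\log\frac{\det\Gamma^t_j}{\det\Gamma^{t+1}_j}\ge\int\cK^t_j\big(1-e^{\Psi^t_j-\Psi^{t+1}_j}\big)\ge\frac13\int\cK^t_j\,(\Psi^{t+1}_j-\Psi^t_j).
\]
By \eqref{chr}, the left sides sum to at most $k_jh_j$. Therefore
\begin{equation}\label{work}
\kappa X_{t_1}\le e^{O(d)}\,\varepsilon\sum_jk_jh_j^n\zeta(y_j).
\end{equation}
On the other hand, Jensen's inequality gives
\begin{equation}\label{jensen}
h_j^n\le e^{O(d)}\Big(h_0^n+\sum_\pm\int_\Omega\psi^{t_1}_\pm(\xi\pm y_j)^n\,d\xi\Big).
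\end{equation}
The function $\zeta$ varies by a factor of at most $e^{\sqrt n}$ on unit cubes. Inserting \eqref{jensen} into \eqref{work} and using \eqref{mass}, we obtain
\[
\kappa X_{t_1}\le e^{O(d)}\vartheta\Big(h_0^n\int\zeta+X_{t_1}\Big).
\]
For $C_0$ large, this yields $X_{t_1}\le h_0^n\int\zeta\le C(d,K)h^{n/2}$. Now \eqref{jensen} at $j_*$ gives $h^n\le C(d,K)(1+h^{n/2})$. Hence $h\le C(d,K)$, independently of $t_1$.

By \eqref{chr}, also $s^t_\pm\le e^h\kappa$. Choose $H$ to exceed the resulting bounds on $h+1$ and $e^h$. The increment of $\psi_\pm^t$ equals $1$ wherever $s^t_\pm>2\kappa$, so the stated inequality holds.

\emph{Smoothness.} We use induction on $t$. Write the fixed basis of $F_j$ as a column $g\mathbf e$. Put $\omega=g^2e^{-\Psi^t_j}$ and $\Gamma(v)=\int\mathbf e\,\mathbf e^*\,\omega(\cdot+v)$. The space $F_j/g$ is translation invariant, so $\mathbf e(\cdot-v)$ is another basis of it. Consequently,
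\[
\cK^t_j(\xi+v)=\omega(\xi+v)\,\mathbf e(\xi)^*\Gamma(v)^{-1}\mathbf e(\xi).
\]
Differentiate at $v=0$. No derivative falls on $\mathbf e$, which has uniformly polynomial growth by Lemma~\ref{L1}(i). Hence $|\partial^\alpha\cK^t_j(\xi)|\le C(d,K,t,\alpha)e^{-|\xi|^2}$. By \eqref{mass}, this bounds the derivatives of $s^t_\pm/\kappa$, and hence those of $\psi^{t+1}_\pm$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
The map $z\mapsto S^{-1}B_zS^{-1}$ is smooth in the Hilbert--Schmidt norm. Lemma \ref{L1}(ii) therefore gives $B_{u_j}=U_jY_jW_j$ with $\|Y_j\|\le C|u_j|$. The sum in (i) is the product of the row $(U_j)$, the diagonal operator $(Y_j)$, and the column $(W_j)$. So (i) follows from \eqref{bessel}.

For (ii), let $X$ have a Schwartz symbol and put $f_X(z)=\langle B_z,X\rangle$. Every function with Fourier transform in $C_c^\infty$ has this form, so these functions are dense in $\cS$. Moreover,
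\[
u(f_X(\cdot-j))=\langle U_j^*B_uW_j^*,\,S^{-1}XS^{-1}\rangle .
\]
By Lemma \ref{L1}, $|\chi_ju|$ is controlled by the values of $u$ on the translates by $j$ of finitely many functions $z^\alpha\chi(z)$. Approximate each of these in $\cS$ by some $f_X$. For any $\eta'>0$, Lemma \ref{L1}(ii) then gives
\[
|\chi_ju|\le C_{\eta'}\|U_j^*B_uW_j^*\|+\eta'\sum_{i\in J}\langle j-i\rangle^{-n-1}|\chi_iu| .
\]
Take $\ell^2$ norms over $J$ with $\eta'$ small, and use \eqref{bessel}. This proves the first assertion. Taking $\ell^2$ norms over $J'$ and using the first assertion proves the second.
\end{proof}

\end{document}
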